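\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sbar}{\overline{S}}

\begin{document}

\title{Rankin--Cohen brackets and the generic entailment for $\mathrm{GSp}_4$}
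\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ortiz's generic entailment of Serre weights for the
Siegel threefold. The weight shifting operator behind it is obtained by reducing
one Rankin--Cohen bracket modulo $p$, and its injectivity is deduced from the
case of elliptic modular forms. A dimension count then gives a stronger
statement: the entailed weight occurs at least as often as the lowest alcove
weight.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article has two aims. One is to prove the generic entailment of
\cite{O1} by working with Fourier expansions. The other is to sharpen it to an
inequality of multiplicities.

Let $\Sh$ be the Siegel threefold at a neat level which is hyperspecial at $p$,
and let $\m$ be a maximal ideal of the spherical Hecke algebra $\TT/\Z_p$. The
weight part of Serre's conjecture asks for the set
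\[
W(\overline{\rho}_\m)=\{F(\lambda):
\HH^*_{\textnormal{\'et}}(\Sh_{\Qpbar},F(\lambda))_\m\neq0\},
\]
where $F(\lambda)$ runs over the irreducible $\Fpbar$-representations of
$\GSp_4(\F_p)$. Following \cite{GHS}, one speaks of an \emph{entailment} when
the presence of one weight in this set forces the presence of another. The
conditions on $\m$ in the next statement are recalled in Section~\ref{sec:ent}.

\begin{theorem}[Theorem~\ref{thm:ent}]\label{thm:A}
Let $a\ge b\ge1$ and $a+b<p-3$, and consider the weights
\[
\lambda_0=(a,b),\qquad \lambda_1=(p-b-3,\,p-a-3),\qquad
\lambda_2=(p+b-1,\,p-a-3),
\]
all with the same central character. If $\m$ is generic and non-Eisenstein, then
\[
F(\lambda_0)\in W(\overline{\rho}_\m)\ \Longrightarrow\
F(\lambda_2)\in W(\overline{\rho}_\m).
\]
\end{theorem}

The main theorem of \cite{O1} has the same hypotheses, and concludes that
$F(\lambda_1)$ or $F(\lambda_2)$ is modular. We keep its outline: one constructs
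a Hecke equivariant injection from mod $p$ forms of weight $\lambda_1+(3,3)$ to
mod $p$ forms of weight $\lambda_2+(3,3)$, and compares with \'etale cohomology
by way of characteristic $0$. In \cite{O1} the injection comes from a theta
cycle. This requires constructing theta operators on an open stratum of the flag
space, finding their poles by Grothendieck--Messing theory, and proving a
relation between them in Serre--Tate coordinates. A second construction, through
Verma modules and crystalline differential operators, is given in \cite{O2}. The
alternative $F(\lambda_1)$ was removed in \cite{O3} for $\lambda_0$ sufficiently
far from the walls, using generalized BGG decompositions, Ekedahl--Oort strata
and weight elimination. A related result under Taylor--Wiles hypotheses is
obtained in \cite{LLL} by applying Ortiz's operator to patched modules.

Here is the argument that replaces these tools. View a form of weight $(k,l)$ as
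a series $f=\sum_T\alpha(T)q^T$ whose coefficients are binary forms of degree
$k-l$, and let $\theta$ multiply $\alpha(T)$ by the quadratic form $T$. If $g$
has scalar weight $w$, the bracket
\[
\sum_{j=0}^r(-1)^j\binom{k+r-1}{j}\binom{w+r-1}{r-j}\,\theta^{r-j}f\cdot\theta^jg
\]
is again a modular form. For $k+r-1=p$ and $w\equiv1\bmod p$ it is congruent to
$g\cdot\theta^rf$. Dividing by $g$ shows that $\theta^rf$ is a mod $p$ form of
weight $(k+2r,l)$. If this form vanishes, then $f$ restricts to elliptic cusp
forms of weight less than $p$ which are killed by $q\,d/dq$ modulo $p$, and this
forces $f\equiv0$. Finally we compare the dimensions of the source and target of
$\theta^r$. The weight $F(\lambda_1)$ contributes equally to both, so it cancels.

We also need mod $p$ cusp forms of weight $\lambda_2+(3,3)$ to lift. For this
\cite{O1} quotes the vanishing theorems of \cite{LS} and \cite{Al}. Only $\HH^1$
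matters, and we give a short direct proof of its vanishing. It includes the case
$\lambda_0=(p-5,1)$, for which $\lambda_2=(p,2)$ lies outside the lifting range
stated in \cite[Prop.~5.1]{O1}.

The techniques have classical sources. Theta operators mod $p$ were built from
Rankin--Cohen brackets by B\"ocherer and Nagaoka \cite{BN1,BN2}, who bracket
with a form congruent to $1$; for brackets of Siegel forms see also \cite{EI}.
Our restriction to elliptic forms is the evaluation of Jacobi forms at torsion
points \cite[Thm~1.3]{EZ}, and reductions to degree one are used for related mod
$p$ questions in \cite{BK}. The vanishing proof is a variant of Raynaud's
descending induction \cite{DI}, and like \cite{LS} it plays the Hodge filtration
against the conjugate filtration.

Section~\ref{sec:setup} fixes notation and proves the lifting statement.
Section~\ref{sec:theta} constructs the operator and shows that it is injective.
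Section~\ref{sec:ent} deduces the entailment. No result of \cite{O1,O2,O3} is
assumed.

\section{Set up}\label{sec:setup}

The hypotheses of Theorem~\ref{thm:A} force $p\ge7$, which we assume throughout.
Let $G=\GSp_4$, with similitude character $\nu$, and let $K=K^pG(\Z_p)$ be a
neat level. Fix an isomorphism $\Qpbar\cong\CC$ and put $\OO=\overline{\Z}_p$.
A bar denotes reduction from $\OO$ to $\Fpbar$.

\subsection{Weights and representation theory}
A weight of $G$ is a triple $\lambda=(a,b,c)$ with $c\equiv a+b\bmod2$, where
the centre acts by $t\mapsto t^c$. For $a\ge b\ge0$ let $V(\lambda)$ be the dual
Weyl module over $\Z_p$. If moreover $a-b<p$ and $b<p$, the Serre weight
$F(\lambda)$ is the socle of $V(\lambda)_{\Fpbar}$, restricted to $G(\F_p)$. The
weights $\lambda_0,\lambda_1,\lambda_2$ of Theorem~\ref{thm:A} are linked and
lie inside the three lowest alcoves. By \cite[\S7]{Ja} there are exact sequences
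\begin{equation}\label{eq:JH}
0\to F(\lambda_i)\to V(\lambda_i)_{\Fpbar}\to F(\lambda_{i-1})\to0,
\qquad i=1,2.
\end{equation}

\subsection{Modular forms and Hecke operators away from $p$}
Let $k\ge l$ and $c\equiv k+l\bmod2$, and put $e=(k+l-c)/2$. Consider functions
$f(Z,v)$ which are holomorphic in $Z$ in the Siegel upper half space of degree
$2$, and are homogeneous polynomials of degree $k-l$ in the column vector
$v\in\CC^2$. For
$\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G(\R)^+$
put
\[
(f|\gamma)(Z,v)=\nu(\gamma)^e\det(J)^{-l}f(\gamma Z,J^{-\top}v),
\qquad J=CZ+D.
\]
A scalar $t$ acts by $t^{-c}$. A \emph{modular form} of weight $(k,l,c)$ is a
family $f=(f_h)$ of such functions, indexed by $h\in G(\A^{\infty,p})/K^p$, with
\[
f_{\gamma h}|\gamma=f_h\qquad\text{for all }\gamma\in G(\Z_{(p)})^+.
\]
Each $f_h$ is invariant under a principal congruence subgroup of some level $N$
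prime to $p$. Hence
\[
f_h=\sum_T\alpha_h(T)\,q^T,\qquad q^T=\exp(2\pi i\operatorname{tr}TZ),\quad
\alpha_h(T)\in\CC[v_1,v_2],
\]
where $T\ge0$ is symmetric and $NT$ is half-integral. Cusp forms are those in
which only $T>0$ occur. Let $M_{k,l,c}$ be the module of forms with all
$\alpha_h(T)\in\OO[v_1,v_2]$, let $S_{k,l,c}$ be the submodule of cusp forms,
and let $\Sbar_{k,l,c}=S_{k,l,c}\otimes_\OO\Fpbar$.

Let $\TT$ be the spherical Hecke algebra over $\Z_p$ away from a finite set of
primes containing $p$ and the primes where $K$ is not hyperspecial. A double
coset $\bigsqcup_i x_iK^p$ acts by
\begin{equation}\label{eq:hecke}
(f_h)_h\longmapsto\Big(\sum_if_{hx_i}\Big)_h.
\end{equation}
This formula involves neither the weight nor the variables $Z$ and $v$.

\subsection{A vanishing result for coherent cohomology}
Let $X/\Z_p$ be a smooth projective toroidal compactification of $\Sh$ whose
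boundary $\Delta$ has simple normal crossings. Let $\omega$ be the Hodge bundle
on $X$, and put
\[
\delta=\det\omega,\qquad \omega(k,l)=\Sym^{k-l}\omega\otimes\delta^l,\qquad
\Omega^j=\Omega^j_X(\log\Delta).
\]
We use the following standard facts.

\begin{enumerate}
\item[(F1)] (The $q$-expansion principle: \cite[V.1]{FC},
\cite[\S7.1.2]{La1}, \cite{La2}.) One has
\[
M_{k,l,c}=\HH^0(X_\OO,\omega(k,l)),\qquad
S_{k,l,c}=\HH^0(X_\OO,\omega(k,l)(-\Delta)).
\]
Sections over $X_{\Fpbar}$ have Fourier expansions at all $h$, compatibly with
products and reduction, and are determined by them. (Changing $c$ multiplies
$f_h$ by a power of the $p$-adic unit $|\nu(h)|$.)

\item[(F2)] $\Omega^1\cong\Sym^2\omega$, so the canonical bundle of $X$ is
$\delta^3(-\Delta)$ \cite[Thm~6.4.1.1]{La1}.

\item[(F3)] The bundle $\delta$ is the pullback of an ample line bundle on the
minimal compactification \cite[Thm~7.2.4.1]{La1}. The sheaves
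$\omega^{\otimes n}(-\Delta)$ on $X_{\F_p}$ have no higher direct images there
\cite[Thm~8.2.1.2]{La3}.

\item[(F4)] On $X_{\F_p}$ the extended de Rham bundle $H$ lies in exact sequences
\[
0\to\omega\to H\to\omega^\vee\to0,\qquad
0\to(\omega^\vee)^{(p)}\to H\to\omega^{(p)}\to0,
\]
where ${}^{(p)}$ is pullback by Frobenius \cite[Thm~6.2.1]{GK2}.

\item[(F5)] $\HH^0(X_{\F_p},\omega(k,l))=0$ if $k+l<0$. This is a weak form of
\cite[Thm~5.1.1]{GK1}.
\end{enumerate}

Say that the bundle attached to $\omega$ by a representation of $\GL_2$ has
\emph{total weight} $d$ if scalars act by $t^d$. Thus $\omega$, $\delta$,
$\omega^{(p)}$, $\Omega^j$ have total weights $1$, $2$, $p$, $2j$. Every
irreducible representation embeds in some $\Sym^{k-l}\otimes\det^l$, so by (F5)
a bundle of negative total weight has no sections on $X_{\F_p}$.

\begin{lemma}\label{lem:van}
Let $E_{n,m}=(\omega^\vee)^{\otimes n}\otimes\delta^{-m}$ on $X_{\F_p}$, with
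$n,m\ge2$. Then $\HH^1(E_{n,m})=0$ if $n\le p$, and $\HH^2(E_{n,m})=0$ if
$n\le p-2$.
\end{lemma}

\begin{proof}
We treat $\HH^i$ for $i=1$ and then for $i=2$, each time by descending induction
on $m$. For large $m$ the claim follows from Serre duality, (F3) and Serre
vanishing.

Write $E=E_{n,m}$. The complex $E\otimes\mathrm{Frob}_*\Omega^\bullet$ has terms
$\mathrm{Frob}_*(E^{(p)}\otimes\Omega^j)$. By the Cartier isomorphism
\cite[\S4.2]{DI} its cohomology sheaves are $E\otimes\Omega^j$. Since
$E\otimes\Omega^1$ has negative total weight, the exact sequence of low degree
terms shows that $\HH^i(E)$ injects into the $i$th hypercohomology of this
complex. Next, the $n$th tensor power of $[H\to\omega^{(p)}]$ gives a right
resolution of $E^{(p)}$ whose $s$th term is a sum of copies of
\[
R^s_m=H^{\otimes(n-s)}\otimes(\omega^{(p)})^{\otimes s}\otimes\delta^{-pm}.
\]
It therefore suffices to show that
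\[
\HH^t(R^s_m\otimes\Omega^j)=0\qquad\text{whenever }s+j+t=i.
\]

If $t=0$, use that the bundle is filtered by bundles of total weight at most
\[
n+s(p-1)+2j-2pm\le p+2(p-1)-4p<0.
\]
If $t=i$, use $\omega\cong\omega^\vee\otimes\delta$, which shows that
\begin{equation}\label{eq:filt}
R^0_m\text{ is filtered by bundles }E_{n,m'}\text{ with }m'\ge pm-n.
\end{equation}
As $pm-n>m$, the induction hypothesis applies. This settles $i=1$.

For $i=2$ two groups with $t=1$ remain, and now $n\le p-2$. The bundle
$R^0_m\otimes\Omega^1$ is a summand of $R^0_m\otimes\omega^{\otimes2}$, which is
filtered by bundles $E_{n+2,m'}$ with $m'\ge pm-n-2\ge2$. So its $\HH^1$
vanishes by the case $i=1$. For $R^1_m$, the second sequence in (F4) gives
\[
0\to R^1_m\to R^0_{m-1}\to R^1_{m-1}\to0.
\]
Here $\HH^0(R^1_{m-1})=0$, because the total weights are at most $n+p-1-2p<0$.
Also $\HH^1(R^0_{m-1})=0$ by \eqref{eq:filt} and the case $i=1$, because
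$p(m-1)-n\ge2$. Hence $\HH^1(R^1_m)=0$.
\end{proof}

\begin{cor}\label{cor:lift}
If $l\ge5$ and $2\le k-l\le p-2$, then
$\Sbar_{k,l,c}=\HH^0(X_{\Fpbar},\omega(k,l)(-\Delta))$.
\end{cor}

\begin{proof}
Put $n=k-l$. As $n<p$, the bundle $\Sym^n\omega$ is a summand of
$\omega^{\otimes n}$. By Serre duality $\HH^1(X_{\F_p},\omega(k,l)(-\Delta))$ is
then a summand of the dual of $\HH^2(E_{n,l-3})=0$. So $\HH^0$ commutes with
reduction, and we conclude by (F1).
\end{proof}

\section{Construction of the theta operator}\label{sec:theta}

For a function $f(Z,v)$ define
\[
\theta f(Z,v)=\frac1{2\pi i}\,\frac{d}{dt}\Big|_{t=0}f(Z+t\,vv^\top,v).
\]
This multiplies the Fourier coefficient $\alpha(T)$ by
$v^\top Tv\in\Z_{(p)}[v_1,v_2]$. So $\theta$ also acts on families of Fourier
expansions over $\Fpbar$, and it commutes with the Hecke operators
\eqref{eq:hecke}.

\subsection{The bracket and its reduction}
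Along each line $Z+t\,vv^\top$, a form of weight $(k,l)$ transforms like a
function of one variable of weight $k$. This lets us use Cohen's one-variable
bracket \cite[\S7]{Co}. We include the usual proof by the Cohen--Kuznetsov
series \cite{Za}.

\begin{lemma}\label{lem:RC}
Let $f\in S_{k,l,c}$ and $g\in M_{w,w,0}$ with $k,w\ge1$. For every $r\ge0$,
\[
[f,g]_r:=\sum_{j=0}^r(-1)^j\binom{k+r-1}{j}\binom{w+r-1}{r-j}\,
\theta^{r-j}f\cdot\theta^jg
\]
belongs to $S_{k+w+2r,\,l+w,\,c}$.
\end{lemma}

\begin{proof}
The Fourier coefficients are integral, of degree $k-l+2r$ in $v$, and supported
on $T>0$. So it is enough to prove $[f|\gamma,g|\gamma]_r=[f,g]_r|\gamma$ for
single functions $f,g$ and $\gamma\in G(\R)^+$.

Fix $Z$ and $v$, and put
\[
Z_t=Z+t\,vv^\top,\quad J_t=CZ_t+D,\quad J=J_0,\quad v'=J^{-\top}v,\quad
s=v^\top J^{-1}Cv.
\]
From $J_t=J+t\,Cvv^\top$ and the identity
$\gamma Z_t-\gamma Z=\nu J_t^{-\top}(Z_t-Z)J^{-1}$ we get
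\[
\det J_t=(1+st)\det J,\qquad J_t^{-\top}v=\frac{v'}{1+st},\qquad
\gamma Z_t=\gamma Z+\frac{\nu t}{1+st}\,v'v'^\top.
\]
Since $f$ has degree $k-l$ in $v$, it follows that
\begin{equation}\label{eq:line}
(f|\gamma)(Z_t,v)=\nu^e\det(J)^{-l}\,(1+st)^{-k}
f\Big(\gamma Z+\frac{\nu t}{1+st}\,v'v'^\top,\ v'\Big).
\end{equation}
The linear substitution $t^n\mapsto Y^n/(n+k-1)!$ turns the Taylor series of
$f(Z_t,v)$ into
\[
\Phi_f(Z,v;Y)=\sum_{n\ge0}\frac{\theta^nf(Z,v)}{n!\,(n+k-1)!}\,(2\pi iY)^n.
\]
By the binomial series it turns $t^n(1+st)^{-n-k}$ into
$\exp(-sY)\,Y^n/(n+k-1)!$. Thus \eqref{eq:line} becomes
\[
\Phi_{f|\gamma}(Z,v;Y)=\nu^e\det(J)^{-l}\exp(-sY)\,\Phi_f(\gamma Z,v';\nu Y).
\]
The same holds for $g$, with $k,l,e$ all replaced by $w$ and with the same $s$.
In the product $\Phi_f(Y)\Phi_g(-Y)$ the exponentials cancel, so its coefficient
of $Y^r$ transforms with the factor $\nu^{e+w+r}\det(J)^{-l-w}$. This is the
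factor for weight $(k+w+2r,l+w,c)$, and the coefficient is
$(2\pi i)^r[f,g]_r/\big((k+r-1)!\,(w+r-1)!\big)$.
\end{proof}

\begin{prop}\label{prop:exists}
Let $2\le l\le k\le p-1$ and $r=p+1-k$. For $f\in S_{k,l,c}$, the family
$\theta^r\bar f$ is the Fourier expansion of a section of
$\omega(k+2r,l)(-\Delta)$ over $X_{\Fpbar}$.
\end{prop}

\begin{proof}
By (F3) we can choose $w\ge1$ with $w\equiv1\bmod p$ such that $\delta^w$ is
generated by global sections on $X_\OO$. As $r<p$, we have $\binom pj\equiv0$
for $1\le j\le r$ and $\binom{w+r-1}{r}\equiv1\bmod p$. Hence, as Fourier
expansions,
\[
\overline{[f,g]_r}=\bar g\cdot\theta^r\bar f\qquad\text{for all }g\in M_{w,w,0}.
\]
By Lemma~\ref{lem:RC}, the quotient $\overline{[f,g]_r}/\bar g$ is a section of
$\omega(k+2r,l)(-\Delta)$ on the open set where $\bar g\ne0$. These open sets
cover $X_{\Fpbar}$. The sections agree on overlaps by (F1), because
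$\bar g'\,\overline{[f,g]_r}$ and $\bar g\,\overline{[f,g']_r}$ have the same
expansions. So they glue to a section $f'$, whose expansions satisfy
$\bar g_hf'_h=\bar g_h\,\theta^r\bar f_h$ for all $g$ and $h$. For each $h$ some
$\bar g_h$ is nonzero, and the ring of Fourier expansions is a domain. Therefore
$f'_h=\theta^r\bar f_h$.
\end{proof}

\subsection{Injectivity}
By Katz \cite{Ka}, if a nonzero elliptic modular form mod $p$ of level prime to
$p$ is killed by $q\,d/dq$, then its filtration is divisible by $p$. If its
weight is less than $p$, its $q$-expansion is therefore constant.

\begin{prop}\label{prop:inj}
Let $2\le l\le k\le p-1$, $r\ge1$ and $f\in S_{k,l,c}$. If $\theta^r\bar f=0$,
then $\bar f=0$.
\end{prop}

\begin{proof}
Fix $h$, and write
\[
Z=\begin{pmatrix}\tau&z\\z&\tau'\end{pmatrix},\quad
T=\frac1N\begin{pmatrix}n&u/2\\u/2&n'\end{pmatrix},\quad
\alpha_h(T)=\sum_{j=0}^{k-l}\alpha_j(n,u,n')\,v_1^jv_2^{k-l-j}.
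\]
If $p\nmid n$, then $v^\top Tv$ is nonzero in the domain $\Fpbar[v_1,v_2]$. So
the hypothesis gives
\begin{equation}\label{eq:supp}
\bar\alpha_j(n,u,n')=0\qquad\text{unless }p\mid n.
\end{equation}

Fix $j$, $n'$ and a value $z\in\Z_{(p)}$, and put $\zeta=\exp(2\pi iz/N)$. The
coefficient of $v_1^jv_2^{k-l-j}\exp(2\pi in'\tau'/N)$ in $f_h$ is
\[
\phi(\tau)=\sum_{n>0}\Big(\sum_{u^2<4nn'}\alpha_j(n,u,n')\,\zeta^u\Big)
\exp(2\pi in\tau/N).
\]
This is an elliptic modular form of weight $l+j$ and level prime to $p$. Indeed,
translation by $\left(\begin{smallmatrix}0&z\\z&0\end{smallmatrix}\right)$ lies
in $G(\Z_{(p)})^+$, so after changing $h$ we may check this for $z=0$. There we
apply the transformation law to the copy of $\mathrm{SL}_2$ acting on $\tau$,
for which $J$ is diagonal with entries the usual automorphy factor and $1$.

Now $l+j\le k<p$. The reduction $\bar\phi$ has no constant term, and it is
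killed by $q\,d/dq$ because of \eqref{eq:supp}. Hence $\bar\phi=0$. As $z$
varies, $\bar\zeta$ runs over all of $\Fpbar^\times$. So each Laurent polynomial
$\sum_u\bar\alpha_j(n,u,n')\,x^u$ has infinitely many roots, and is zero. All
Fourier coefficients of $\bar f$ therefore vanish.
\end{proof}

\section{The entailment of Serre weights}\label{sec:ent}

\subsection{\'Etale cohomology and cusp forms}
A maximal ideal $\m\subset\TT$ is \emph{non-Eisenstein} if the four-dimensional
mod $p$ Galois representation $\bar r_\m$ attached to it is irreducible. It is
\emph{generic} if its restriction to the Hecke algebra at some prime $\ell\ne p$
is generic in the sense of \cite[Def.~1.1]{HL}. Fix $\m$ with both properties.
For a representation $V$ of $G(\Z_p)$ write $\HH^i(V)$ for the cohomology of the
associated local system on $\Sh_{\Qpbar}$, or equivalently on $\Sh(\CC)$.

The two statements of this subsection are proved along the lines of
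\cite[Prop.~5.1]{O1}, except that we keep track of dimensions.

\begin{lemma}\label{lem:conc}
For every finite-dimensional $\Fpbar$-representation $V$ of $G(\F_p)$ we have
$\HH^*_c(V)_\m=\HH^*(V)_\m$, and this is concentrated in degree $3$. In
particular
\[
\mu(V):=\dim\HH^3(V)_\m
\]
is additive in short exact sequences.
\end{lemma}

\begin{proof}
We must show that the cohomology of the Borel--Serre boundary vanishes at $\m$,
and that $\HH^i(V)_\m=0$ for $i\neq3$. Every $V$ is both a submodule and a
quotient of a free $\Fpbar[G(\F_p)]$-module. By dimension shifting it is enough
to treat constant coefficients at principal level $p$.

The boundary is handled by the method of \cite[Thm~4.2]{NT}. Its strata are
nilmanifold bundles over locally symmetric spaces of the proper Levi subgroups
$M$, and $\TT$ acts on their cohomology through the unnormalized Satake map to
the Hecke algebra of $M$. The cohomology of the fibres is a local system which
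becomes constant at deeper level at $p$. By the Leray and Hochschild--Serre
spectral sequences, any boundary eigensystem thus comes from an eigensystem in
the $\Fpbar$-cohomology for some $M$. As $M$ is $\GL_1^3$ or $\GL_2\times\GL_1$,
class field theory and Deligne's theorem attach to the latter a Galois
representation with values in the dual Levi subgroup of $\GSp_4$. Its twist by a
central cocharacter of that Levi, composed with the cyclotomic character, has
the Frobenius polynomials of the boundary eigensystem. A proper Levi subgroup
acts reducibly in dimension four. So by the Chebotarev and Brauer--Nesbitt
theorems $\m$ does not occur in the boundary.

The main theorem of \cite{HL} states that, for constant coefficients $\Fpbar$
and generic $\m$, the localizations of $\HH^i$ for $i<3$ and of $\HH^i_c$ for
$i>3$ vanish. This gives the concentration.
\end{proof}

\begin{prop}\label{prop:count}
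For every dominant weight $\lambda=(a,b,c)$,
\[
\mu(V(\lambda)_{\Fpbar})=4\dim(\Sbar_{a+3,b+3,c})_\m.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:conc} and Nakayama's lemma, $\HH^3(V(\lambda))_\m$ is free of
rank $\mu(V(\lambda)_{\Fpbar})$ over $\Z_p$ and agrees with its compactly
supported version. So the left side is the dimension of the $\m$-part of the
interior cohomology $\HH^3_!(V(\lambda)_\CC)$. Likewise
$(S_{a+3,b+3,c})_\m$ is finite free over $\OO$. It therefore suffices to compare
dimensions over $\CC$.

Let $\pi^H$ and $\pi^W$ be the holomorphic and the generic discrete series of
$G(\R)$ with the central and infinitesimal characters of $V(\lambda)^\vee$. For
an irreducible representation $\pi_f$ of $G(\A^\infty)$ let $m^H(\pi_f)$ and
$m^W(\pi_f)$ be the multiplicities of $\pi_f\otimes\pi^H$ and
$\pi_f\otimes\pi^W$ in the cuspidal spectrum. As Hecke modules
(see \cite[\S1]{Ta} and \cite[\S1]{We}),
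\[
\HH^3_!(V(\lambda)_\CC)=\bigoplus_{\pi_f}(\pi_f^K)^{\oplus(2m^H(\pi_f)+2m^W(\pi_f))},
\qquad
S_{a+3,b+3,c}\otimes_\OO\CC=\bigoplus_{\pi_f}(\pi_f^K)^{\oplus m^H(\pi_f)}.
\]
CAP representations and weak endoscopic lifts have reducible Galois
representations \cite{We}, so they do not contribute at $\m$. For all other
$\pi_f$ one has $m^H(\pi_f)=m^W(\pi_f)$ by \cite[Prop.~1.5]{We}.
\end{proof}

\subsection{The generic entailment}

\begin{theorem}\label{thm:ent}
Let $\lambda_0,\lambda_1,\lambda_2$ be as in Theorem~\ref{thm:A}, with central
character $c$, and let $\m$ be generic and non-Eisenstein. Then
\[
\dim\HH^3(F(\lambda_2))_\m\ \ge\ \dim\HH^3(F(\lambda_0))_\m.
\]
In particular $F(\lambda_0)\in W(\overline{\rho}_\m)$ implies
$F(\lambda_2)\in W(\overline{\rho}_\m)$.
\end{theorem}

\begin{proof}
Put $k=p-b$, $l=p-a$ and $r=b+1=p+1-k$. Then
\[
(k,l)=\lambda_1+(3,3),\qquad (k+2r,l)=\lambda_2+(3,3).
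\]
The hypotheses $a\ge b\ge1$ and $a+b\le p-4$ give
\[
5\le l\le k\le p-1,\qquad 4\le k+2r-l=a+b+2\le p-2.
\]
By Proposition~\ref{prop:exists} and Corollary~\ref{cor:lift} we obtain a map
\[
\theta^r:\Sbar_{k,l,c}\longrightarrow\Sbar_{k+2r,l,c}.
\]
It is $\TT$-equivariant by \eqref{eq:hecke}, and injective by
Proposition~\ref{prop:inj}. Localize at $\m$ and apply
Proposition~\ref{prop:count} to both sides. This gives
$\mu(V(\lambda_1)_{\Fpbar})\le\mu(V(\lambda_2)_{\Fpbar})$, which by
\eqref{eq:JH} reads
\[
\mu(F(\lambda_0))+\mu(F(\lambda_1))\le\mu(F(\lambda_1))+\mu(F(\lambda_2)).
\]
Cancelling $\mu(F(\lambda_1))$ proves the inequality. The last assertion
follows, since by Lemma~\ref{lem:conc} a Serre weight $\sigma$ lies in
$W(\overline{\rho}_\m)$ exactly when $\mu(\sigma)>0$.
\end{proof}

\end{document}
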